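\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Curl}{Curl}

\title[Grain boundary energy: a short proof]{A short derivation of the Read--Shockley energy for grain boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fortuna, Garroni and Spadaro proved that a semi-discrete dislocation energy of Lauteri and Luckhaus $\Gamma$-converges to a grain boundary energy with the Read--Shockley scaling. Their argument relies on a difficult logarithmic estimate of Lauteri and Luckhaus. We give a short proof of the whole theorem, including the logarithmic lower bound, in an arbitrary bounded open set. Harmonic competitors, foliations and the ball construction are replaced by two comparison arguments on annuli. The only result from elasticity that we use is the rigidity estimate of M\"uller, Scardia and Zeppieri.
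\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lauteri and Luckhaus \cite{LL} introduced a two-dimensional model for a crystal with dislocations in which neither the number nor the position of the defects is prescribed. A configuration is a strain field $A$ which is curl-free away from a closed set $S$, and whose circulations, the \emph{Burgers vectors}, are quantized at the lattice scale $\eps$. It pays the area of a \emph{core region} around $S$ and a nonlinear elastic energy elsewhere. At energies of order $\eps$ one expects a polycrystal, that is, a partition of the body into \emph{grains} on which $A$ is a constant rotation. Read and Shockley \cite{RS} predicted that a boundary between two grains with small misorientation $s$ has a tension of order $s|\log s|$.

Building on \cite{LL}, Fortuna, Garroni and Spadaro \cite{FGS} made this picture into a theorem with three parts:
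\begin{itemize}
\item[1.] \emph{compactness} of configurations with energy of order $\eps$, the limits being rotation fields whose derivative is a pure jump;
\item[2.] \emph{$\Gamma$-convergence} of the rescaled energies to $\int_{J_A}\Phi(A^-,A^+,\nu_A)\,d\Ha^1$, with $\Phi$ continuous;
\item[3.] upper and lower \emph{Read--Shockley bounds} for $\Phi$.
\end{itemize}

The hard point is the factor $|\log s|$ in the lower bound, which is also what excludes a diffuse derivative in the limit. In \cite{FGS} it is imported from \cite[Theorem 3]{LL}. Before that result can be applied, the field is truncated by a Whitney extension, regularized near the cores and replaced by a harmonic competitor. The proof in \cite{LL} then combines a specially constructed foliation with a ball construction. Corica and Spadaro \cite{CS} have recently given an abstract form of the estimate and treated two wells, following the same overall strategy. Scardia and Tolotti \cite{ST} have simplified the construction for the upper bound. We are not aware of a different route to the lower bound.

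\medskip

The purpose of this paper is to prove the theorem of \cite{FGS} without using any result of \cite{LL} or \cite{FGS}. The simplifications are the following.
\begin{itemize}
\item[1.] The logarithm comes from \emph{counting defects}. We reduce their number twice, each time by cutting the field off to a constant rotation across an annulus (Lemmas \ref{l.neutral} and \ref{l.density}). The field is never truncated, regularized or made harmonic.
\item[2.] Compactness, the structure of the limits and the lower bound all follow from \emph{one approximation} by piecewise constant rotations (Proposition \ref{p.approx}).
\item[3.] The density $\Phi$ is a \emph{single infimum} over infinite straight walls. No thermodynamic limit and no comparison between cell problems is needed, and continuity is immediate.
\item[4.] The wall which gives the upper bound is \emph{one explicit formula}, \eqref{e.wall}.
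\end{itemize}

Several ingredients are borrowed. The use of the rigidity estimate of \cite{MSZ} to obtain $BV$ bounds is due to \cite{LL}. Clusters of dislocations, and in particular neutral ones, are treated in \cite{DGP,Gi}. Lemma \ref{l.density} is modelled on the elimination lemmas for free discontinuity problems \cite{DCL,DMS}. What seems to be new is the auxiliary functional \eqref{e.mu}, in which a core may be traded for distributed curl, and the growth law \eqref{e.g} that it produces. The interpolation with cuts in Lemma \ref{l.glue} is that of \cite[Section 6.2]{FGS}, with simpler parameters. Our explicit wall has one row of dislocations for each generator of the lattice, as in \cite{RS,ST}. The blow-up method is that of \cite{FM}. Appendix \ref{a.poly} is a variant of the density results of \cite{BeCG,BrCG}, and a random rounding like the one used there appears in \cite{Sp}.

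\section{Setting and main result}

\subsection{Parameters and admissible pairs}
We fix a bounded open set $\Omega\subset\R^2$ and $\lambda,\tau>0$. Unless otherwise stated, the constants $C,c>0$ depend only on $\lambda$ and $\tau$. We write $B_r(E)$ for the open $r$-neighbourhood of a set $E$, and
\[
W(A):=\dist^2(A,SO(2)),\qquad \theta(s):=s\,(1+|\log s|),\quad\theta(0):=0 .
\]
The function $\theta$ is increasing.

For $\eps>0$, the class $\mathcal C_\eps(\Omega)$ of admissible pairs consists of the $(A,S)$, with $A\in L^1(\Omega;\R^{2\times2})$ and $S$ relatively closed in $\Omega$, such that
\begin{itemize}
\item[(H1)] $\supp\Curl A\subset S$;
\item[(H2)] $\int_\gamma A\in\tau\eps\Z^2$ for all simple closed rectifiable curves $\gamma=\partial D$ in $\Omega\setminus S$.
\end{itemize}
As in \cite{FGS}, here $D\subset\Omega$ is the region enclosed by $\gamma$. Up to orientation, $\int_\gamma A$ means $\int A\nabla^\perp\varphi\,dx$, where $\varphi\in C_c^\infty(\Omega)$ equals $1$ on $D$ and $\supp\varphi\setminus D$ does not meet $S$. We define $\mathcal C_\eps(\R^2)$ in the same way, with $A\in L^1_{\rm loc}$.

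\begin{remark}\label{r.potential}
A \emph{potential} of $A$ in an open set is a map $u$ with values in $\R^2/\tau\eps\Z^2$ which locally lifts to a $W^{1,1}$ map with gradient $A$. Under (H1), continuation of a local primitive of $A$ along a closed curve in $\Omega\setminus S$ changes it by a constant vector. This period depends only on the homology class of the curve, and for $\gamma=\partial D$ it equals $\int_\gamma A$, as one sees by mollification. Hence (H2) holds if $A$ has a potential in $\Omega\setminus S$. Conversely, the homology of a planar open set is generated by simple closed polygons. So an admissible pair has a potential in $Q\setminus S$ for every open square $Q\subset\Omega$, and in $\R^2\setminus S$ if it is defined in the whole plane.
\end{remark}

\subsection{The energy}
For $(A,S)\in\mathcal C_\eps(\Omega)$ and a Borel set $E\subset\Omega$ let
\[
\F_\eps(A,S;E):=\int_{E\setminus B_{\lambda\eps}(S)}W(A)\,dx+|E\cap B_{\lambda\eps}(S)|,
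\]
and set
\[
F_\eps(A):=\eps^{-1}\inf\big\{\F_\eps(A,S;\Omega):(A,S)\in\mathcal C_\eps(\Omega)\big\}.
\]
We denote by $S_A$ any admissible set with $\eps^{-1}\F_\eps(A,S_A;\Omega)\le F_\eps(A)+\eps$.

\begin{remark}\label{r.conv}
Suppose that $\F_\eps(A_\eps,S_\eps;\Omega)\to0$. Then the area of the cores tends to zero, and outside them $|A_\eps|\le\sqrt2+W(A_\eps)^{1/2}$, where the last term tends to zero in $L^2$. Therefore the convergence of $A_\eps\chi_{\Omega\setminus B_{\lambda\eps}(S_\eps)}$ to $A$, in $L^1$ or in $L^2$, is equivalent to $A_\eps\to A$ in measure. In particular it does not depend on the choice of $S_\eps$.
\end{remark}

\subsection{Main result}
A \emph{micro-rotation} is a field $A\in BV(\Omega;SO(2))$ whose derivative is concentrated on its jump set $J_A$. We denote by $\nu_A$ the normal to $J_A$ and by $A^\pm$ the traces. The following is \cite[Theorem 2.6]{FGS}, with the lower bound in the slightly stronger form given in \cite[Section 7]{FGS}.

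\begin{theorem}\label{t.main}
If $\limsup_{\eps\to0}F_\eps(A_\eps)<+\infty$, then there is a micro-rotation $A$ such that, along a subsequence,
\begin{equation}\label{e.conv}
A_\eps\chi_{\Omega\setminus B_{\lambda\eps}(S_{A_\eps})}\to A\qquad\text{in }L^1(\Omega).
\end{equation}
With respect to the convergence \eqref{e.conv}, the functionals $F_\eps$ $\Gamma$-converge to
\[
F_0(A):=\begin{cases}\displaystyle\int_{J_A}\Phi(A^-,A^+,\nu_A)\,d\Ha^1&\text{if $A$ is a micro-rotation},\\ +\infty&\text{otherwise}.\end{cases}
\]
The density $\Phi:SO(2)\times SO(2)\times\mathbb S^1\to[0,+\infty)$ is continuous, is symmetric in its first two arguments, and satisfies
\begin{equation}\label{e.RS}
c\,\theta(|R^--R^+|)\le\Phi(R^-,R^+,n)\le C\,\theta(|R^--R^+|).
\end{equation}
\end{theorem}

\subsection{Scheme of the proof}
Consider a pair with energy $\eps m$. Suppose that the complement of the cores is tiled by $N$ squares to which the rigidity estimate applies. By the Cauchy--Schwarz inequality, the jumps between the corresponding rotations have total variation of order $\sqrt{N\eps m}$. There are up to $Cm/\eps$ cores, and $N\sim m/\eps$ gives only the bound $Cm$. To improve it to $Cm/L$ we need $N\sim m/(L^2\eps)$.

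Each of the two lemmas of Section \ref{s.mod} gains one factor $L$, at the price of enlarging the cores by a factor $e^{CL}$. The enlarged cores have total perimeter $e^{CL}m$. A jump of size $s$ along a unit segment therefore requires
\[
s\le C\big(L^{-1}+s\,e^{CL}\big)m,
\]
and the choice $L\sim c|\log s|$ gives the lower bound. This argument is carried out in Section \ref{s.comp}. In Section \ref{s.cell} we define and study $\Phi$, and in Section \ref{s.gamma} we prove the $\Gamma$-convergence. The appendices contain a polygonal approximation and a lemma needed only for irregular $\partial\Omega$. Apart from Theorem \ref{t.MSZ}, we use only standard facts on measures and $BV$ functions, for which we refer to \cite{AFP}.

\section{Matrix fields with few defects}\label{s.mod}

In this section and the next, a pair may be admissible in an open set larger than $\Omega$. Only its energy in $\Omega$ matters.

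\begin{theorem}[M\"uller, Scardia and Zeppieri \cite{MSZ}]\label{t.MSZ}
Let $V\subset\R^2$ be a bounded, simply connected Lipschitz domain. For every $\beta\in L^2(V;\R^{2\times2})$ whose curl is a finite measure there is $R\in SO(2)$ such that
\begin{equation}\label{e.rigid}
\|\beta-R\|_{L^2(V)}\le C(V)\Big(\Big(\int_VW(\beta)\,dx\Big)^{1/2}+|\Curl\beta|(V)\Big).
\end{equation}
\end{theorem}

The constant is invariant under translations and dilations. We use \eqref{e.rigid} on squares and on the annuli
\[
V_r(y):=\{x:3r<|x-y|<4r\},
\]
to which it extends by covering them with two overlapping sectors. We fix smooth cut-off functions $0\le\varphi_{y,r}\le1$ which vanish near $\overline{B_{3r}(y)}$, equal $1$ near $\R^2\setminus B_{4r}(y)$, and satisfy $|\nabla\varphi_{y,r}|\le2/r$.

\subsection{Removing neutral clusters}
The first lemma is the only step of the lower bound which uses the quantization.

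\begin{lemma}\label{l.neutral}
Let $U\subset\subset\Omega$ be open, let $L\ge1$ be an integer, and assume that $\rho:=3\cdot10^L\lambda\eps<\dist(U,\partial\Omega)$. If $(A,S)$ is admissible and $\F_\eps(A,S;\Omega)\le\eps m$, then there are $A'\in L^2(U;\R^{2\times2})$ and a finite set $Z$ such that
\begin{itemize}
\item[i)] $\Curl A'=0$ in $U\setminus\overline{B_\rho(Z)}$ and $\#Z\le Cm/(L\eps)$;
\item[ii)] $\int_UW(A')\,dx\le C\eps m$ and $|\{A'\ne A\}|\le C\rho^2m/\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa\in(0,\pi\lambda^2]$ be a small constant, to be fixed below. Consider the points $y\in S$ with $\dist(y,U)\le\lambda\eps$. Call such a point \emph{heavy} if $\F_\eps(A,S;B_{\rho/3}(y))\ge\kappa L\eps^2$, and \emph{light} otherwise. Let $Z$ be a maximal set of heavy points with mutual distances at least $2\rho/3$. Then $\#Z\le m/(\kappa L\eps)$.

Let $y$ be light. One of the $L$ disjoint annuli $\{r<|x-y|<10r\}$, with $r=10^k\lambda\eps$ and $0\le k<L$, has energy less than $\kappa\eps^2$. Fix such a radius $r=r(y)$. This annulus cannot contain a disc $B_{\lambda\eps}(y')$ with $y'\in S$, so
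\begin{equation}\label{e.empty}
S\cap\{2r\le|x-y|\le9r\}=\emptyset .
\end{equation}
Thus $V:=V_r(y)$ does not meet the cores, and \eqref{e.rigid} gives a rotation $R$ with
\[
\|A-R\|^2_{L^2(V)}\le C\int_VW(A)\,dx\le C\kappa\eps^2 .
\]
The circulation of $A$ around $V$ has modulus $|\int_V(A-R)\nabla^\perp\varphi_{y,r}\,dx|\le C\sqrt\kappa\,\eps$. We fix $\kappa$ so that this is less than $\tau\eps$. By (H2) the circulation vanishes. Hence $A-R=\nabla w$ in $V$, where $w\in H^1(V;\R^2)$ has zero mean. The field $A_y:=R+\nabla(\varphi_{y,r}w)$ is curl-free in $B_{4r}(y)$ and equals $A$ near $\partial B_{4r}(y)$. By the Poincar\'e inequality,
\begin{equation}\label{e.fill}
\int_{B_{4r}(y)}W(A_y)\,dx\le C\int_VW(A)\,dx .
\end{equation}

Choose light points $y_1,y_2,\dots$ successively, with $r_k:=r(y_k)$ maximal among the light points outside $\bigcup_{i<k}B_{2r_i}(y_i)$. By \eqref{e.empty},
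\[
|y_i-y_k|>9\max\{r_i,r_k\}\qquad\text{for }i\ne k .
\]
The discs $B_{4r_i}(y_i)$ are therefore disjoint, and each has energy at least $\pi\lambda^2\eps^2$. So the process stops after at most $Cm/\eps$ steps, and then the discs $B_{2r_i}(y_i)$ cover the light points.

Let $A':=A_{y_i}$ in $B_{4r_i}(y_i)$, $A':=I$ in the rest of $B_{\lambda\eps}(S)$, and $A':=A$ elsewhere. Then ii) follows from \eqref{e.fill} and the bound on the number of discs. Moreover $A'$ is curl-free in each $B_{5r_i}(y_i)$. A point of $U\cap\supp\Curl A'$ thus lies outside these discs, and hence within distance $\lambda\eps$ of some $y\in S$. This $y$ cannot be light, so $\dist(y,Z)\le2\rho/3$. This proves i).
\end{proof}

\subsection{Trading cores for curl}
We now allow some curl outside the cores, at a cost. Fix a bounded open set $U$ and numbers $a,\rho>0$ and $L\ge1$. Let $Y\subset\R^2$ be finite, and let $\beta\in L^2(U;\R^{2\times2})$ be a field whose curl is a finite measure in $U_Y:=U\setminus\overline{B_\rho(Y)}$. We define a measure on $\R^2$ by
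\begin{equation}\label{e.mu}
\mu_{\beta,Y}(E):=\frac1{a^2}\int_{E\cap U}W(\beta)\,dx+\frac1a|\Curl\beta|(E\cap U_Y)+\frac1L\#(E\cap Y).
\end{equation}
If $V\subset U_Y$ is a square or an annulus $V_r(y)$, then \eqref{e.rigid} gives a rotation $R$ with
\begin{equation}\label{e.rigid2}
\|\beta-R\|_{L^2(V)}\le Ca\big(\mu_{\beta,Y}(V)^{1/2}+\mu_{\beta,Y}(V)\big).
\end{equation}

\begin{lemma}\label{l.density}
There is a universal constant $c_0\in(0,1]$ with the following property. Set
\begin{equation}\label{e.g}
r_j:=6^j\rho,\qquad g_0:=1/L,\qquad g_{j+1}:=g_j+c_0\min\{g_j^2,g_j^{1/2}\}.
\end{equation}
Let $Z$ be finite, let $A'\in L^2(U;\R^{2\times2})$ be curl-free in $U_Z$, and put $G:=\mu_{A',Z}(\R^2)+1$. Then for every $j_1\in\N$ there is a pair $(\beta,Y)$ with $Y\subset Z$ such that
\begin{itemize}
\item[i)] $\mu_{\beta,Y}(\R^2)\le G$ and $|\{\beta\ne A'\}|\le64\pi\, G\,r_{j_1}^2/g_{j_1}$;
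\item[ii)] $\mu_{\beta,Y}(B_{r_j}(y))\ge g_j$ whenever $y\in Y$, $0\le j\le j_1$ and $B_{r_j}(y)\subset U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta:=g_{j_1}/(64\pi r_{j_1}^2)$. Since $g_{j+1}\le2g_j$, the ratio $g_j/r_j^2$ decreases, and so $\eta|B_{4r_j}|\le g_j/4$ for $j\le j_1$. Among the pairs with $Y\subset Z$, choose one for which
\[
\mu_{\beta,Y}(\R^2)+\eta\,|\{\beta\ne A'\}|
\]
is within $g_0/4$ of its infimum. Comparison with $(A',Z)$ gives i).

Write $\mu:=\mu_{\beta,Y}$. We prove ii) by induction on $j$. For $j=0$ it holds because $\mu(\{y\})=1/L$. Assume it for some $j<j_1$, put $r:=r_j$, and let $y\in Y$ with $B_{6r}(y)\subset U$.

Suppose first that some $y'\in Y$ satisfies $2r\le|y'-y|\le5r$. Then $B_r(y)$ and $B_r(y')$ are disjoint subsets of $B_{6r}(y)$, so $\mu(B_{6r}(y))\ge2g_j\ge g_{j+1}$.

Otherwise $V:=V_r(y)$ is contained in $U_Y$, because $\rho\le r$. Let $d:=\mu(V)$, take $R$ from \eqref{e.rigid2}, and define
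\[
\beta':=R+\varphi_{y,r}(\beta-R),\qquad Y':=Y\setminus B_{2r}(y).
\]
The cut-off vanishes near the closed discs of radius $\rho$ centred at the deleted points. Hence in $U_{Y'}$ we have
\[
|\Curl\beta'|\le\varphi_{y,r}|\Curl\beta|+|\beta-R|\,|\nabla\varphi_{y,r}|\,dx .
\]
The measure $\mu':=\mu_{\beta',Y'}$ vanishes on $\overline{B_{3r}(y)}$ and agrees with $\mu$ outside $B_{4r}(y)$. On $V$ we use $W(\beta')\le|\beta-R|^2$, $\|\nabla\varphi_{y,r}\|_{L^2}\le C$ and \eqref{e.rigid2} to get
\[
\mu'(V)\le a^{-2}\|\beta-R\|_{L^2(V)}^2+d+Ca^{-1}\|\beta-R\|_{L^2(V)}\le C(d^{1/2}+d^2).
\]
The induction hypothesis and the choice of $(\beta,Y)$ now give
\[
g_j\le\mu(B_{4r}(y))\le\mu'(V)+\eta|B_{4r}|+\frac{g_0}4\le C(d^{1/2}+d^2)+\frac{g_j}2 .
\]
Thus $d\ge c_0\min\{g_j^2,g_j^{1/2}\}$ for a universal $c_0$, and $\mu(B_{6r}(y))\ge\mu(B_r(y))+d\ge g_{j+1}$.
\end{proof}

We record how fast $g_j$ grows. While $g_j\le1$ we have $1/g_{j+1}\le1/g_j-c_0/2$. Once $g_j\ge1$ we have $g_{j+1}^{1/2}\ge g_j^{1/2}+c_0/3$. So the first index $j_0$ with $g_{j_0}\ge1$ satisfies
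\begin{equation}\label{e.growth}
j_0\le CL\qquad\text{and}\qquad g_j\ge c\,(1+j-j_0)^2\quad\text{for }j\ge j_0 .
\end{equation}

\section{Compactness}\label{s.comp}

\subsection{Approximation by piecewise constant rotations}
For an open set $O$ and $h>0$, let $\mathcal W(O,h)$ be the family of maximal closed dyadic squares $Q$ with side $\ell_Q\le h$ whose concentric dilation $5Q$ lies in $O$. These Whitney squares tile $O$ in a locally finite way. If $\ell_Q\le h/2$, then $\dist(Q,O^c)\le C\ell_Q$ by maximality. Hence
\[
\ell_Q\le\min\{\dist(x,O^c),h\}\le C\ell_Q\qquad\text{for }x\in3Q .
\]
It follows that neighbouring squares have comparable sides and that the squares $3Q$ have bounded overlap.

\begin{proposition}\label{p.approx}
Let $(A_\eps,S_\eps)$, with $\eps\to0$, be admissible pairs with $\F_\eps(A_\eps,S_\eps;\Omega)\le\eps m$. For every open $\Omega_0\subset\subset\Omega$ and every integer $L\ge1$ there are fields $v_\eps\in BV(\Omega_0;SO(2))$, each with finitely many values, such that $v_\eps-A_\eps\to0$ in measure in $\Omega_0$ and
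\begin{equation}\label{e.approx}
\limsup_{\eps\to0}\int_{J_{v_\eps}}\min\{|v_\eps^+-v_\eps^-|,t\}\,d\Ha^1\le C\Big(\frac1L+t\,e^{CL}\Big)m\qquad\forall\,t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix an open set $U$ with $\Omega_0\subset\subset U\subset\subset\Omega$. Throughout the proof $L$ is fixed and $\eps$ is small.

\emph{Step 1: the modified field.} Take $A'$, $Z$ and $\rho$ from Lemma \ref{l.neutral}. Apply Lemma \ref{l.density} with $a:=L\eps$, and with $j_1$ the first index such that $r_{j_1}^2\ge\eps|\log\eps|$. We obtain $(\beta,Y)$ and $\mu:=\mu_{\beta,Y}$. By Lemma \ref{l.neutral} and \eqref{e.growth},
\[
G\le\frac{Cm}{L^2\eps}+1,\qquad r_{j_0}\le e^{CL}\eps .
\]
We also have $r_{j_1}^2\le36\,\eps|\log\eps|$ and $j_1-j_0\ge c|\log\eps|$, so that $g_{j_1}\ge c|\log\eps|^2$. The two lemmas therefore give $|\{\beta\ne A_\eps\}|\to0$.

\emph{Step 2: counting squares.} Let $\mathcal Q$ be the family of squares in $\mathcal W(\R^2\setminus Y,r_{j_1})$ which meet $\Omega_0$ and have $\ell_Q>r_{j_0}$. Let $N:=\#\mathcal Q$. At most $4|\Omega|/r_{j_1}^2=o(1/\eps)$ of these squares have $\ell_Q>r_{j_1}/2$.

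Any other $Q\in\mathcal Q$ has $r_j<\ell_Q\le r_{j+1}$ for some $j_0\le j<j_1$, and lies within distance $C\ell_Q$ of some $y\in Y$. Since $r_{j_1}\to0$, we have $B_{r_j}(y)\subset CQ\subset U$, and Lemma \ref{l.density} gives $\mu(CQ)\ge g_j$. For fixed $j$ the squares $CQ$ have bounded overlap, so there are at most $CG/g_j$ of them. By \eqref{e.growth} we have $\sum_{j\ge j_0}1/g_j\le C$, and hence
\begin{equation}\label{e.N}
N+G\le\frac{Cm}{L^2\eps}+o(1/\eps).
\end{equation}

\emph{Step 3: the approximation.} For $Q\in\mathcal Q$ we have $\dist(3Q,Y)\ge\ell_Q>\rho$, so $3Q\subset U_Y$. Let $R_Q$ be the rotation given by \eqref{e.rigid2} on $3Q$. By bounded overlap and \eqref{e.N},
\begin{equation}\label{e.sum}
\sum_{Q\in\mathcal Q}\|\beta-R_Q\|_{L^2(3Q)}\le Ca\sum_{Q\in\mathcal Q}\big(1+\mu(3Q)\big)\le CL\eps\,(N+G)\le\frac{Cm}L+o(1).
\end{equation}
Set $v_\eps:=R_Q$ on each $Q\in\mathcal Q$, and $v_\eps:=I$ in the rest of $\Omega_0$. The rest lies in $B_{Cr_{j_0}}(Y)$, whose area is at most $Cr_{j_0}^2\#Z\to0$. Moreover $\sum_Q\int_Q|\beta-R_Q|\,dx$ is at most $r_{j_1}$ times the sum in \eqref{e.sum}. Thus $v_\eps-A_\eps\to0$ in measure.

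If $Q,Q'\in\mathcal Q$ are neighbours and $\ell_{Q'}\le\ell_Q$, then $Q'\subset3Q$, and so
\[
\ell_{Q'}|R_Q-R_{Q'}|\le\|\beta-R_Q\|_{L^2(3Q)}+\|\beta-R_{Q'}\|_{L^2(3Q')}.
\]
By \eqref{e.sum}, the jumps between squares of $\mathcal Q$ contribute at most $Cm/L+o(1)$ to the integral in \eqref{e.approx}. Every other jump lies on the boundary of some $Q\in\mathcal Q$ which has a Whitney neighbour of side at most $r_{j_0}$, so that $\ell_Q\le Cr_{j_0}$. These jumps have total length at most $CNr_{j_0}\le Ce^{CL}m+o(1)$.
\end{proof}

\subsection{Structure of the limits}
For $t>0$ define $p_t:\R\to\mathbb C$ by $p_t(s):=te^{is/t}$. Then $|p_t'|=1$ and $|p_t(s)-p_t(s')|\le\min\{|s-s'|,2t\}$.

\begin{theorem}\label{t.comp}
Let $(A_\eps,S_\eps)$ be as in Proposition \ref{p.approx}. Then a subsequence of $A_\eps$ converges in measure in $\Omega$ to a micro-rotation $A$. Every entry $f$ of $A$ satisfies
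\begin{equation}\label{e.log}
|D(p_t\circ f)|(\Omega)\le C_0\Big(\frac1L+t\,e^{C_0L}\Big)m\qquad\text{for all $t>0$ and all integers $L\ge1$},
\end{equation}
where $C_0$ depends only on $\lambda$ and $\tau$.
\end{theorem}

\begin{proof}
Take $L=1$ and $t=3$ in Proposition \ref{p.approx}. Since $SO(2)$ has diameter $2\sqrt2$, we get $\limsup|Dv_\eps|(\Omega_0)\le Cm$. By compactness in $BV$ and a diagonal argument in $\Omega_0$, a subsequence of $A_\eps$ converges in measure to a field $A:\Omega\to SO(2)$ with $|DA|(\Omega)\le Cm$.

For arbitrary $L$ and $\Omega_0$, the fields $v_\eps$ then converge to $A$ in $L^1(\Omega_0)$. We compose their entries with $p_t$ and use \eqref{e.approx} and the lower semicontinuity of the total variation. Letting $\Omega_0\uparrow\Omega$ gives \eqref{e.log}.

By the chain rule \cite[Theorem 3.96]{AFP}, the diffuse parts of $Df$ and of $D(p_t\circ f)$ have the same total variation. We let $t\to0$ and then $L\to\infty$ in \eqref{e.log}, and conclude that $Df$ has no diffuse part.
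\end{proof}

By Remark \ref{r.conv}, this proves the compactness statement of Theorem \ref{t.main}.

\section{The cell problem}\label{s.cell}

\begin{definition}
A \emph{wall} for $(R^-,R^+,n)$ is a pair $(A,S)\in\mathcal C_1(\R^2)$ such that, for some $w>0$, we have $S\subset\{|x\cdot n|\le w\}$ and $A=R^\pm$ in $\{\pm x\cdot n>w\}$. Its \emph{tension} is
\[
\limsup_{\ell\to\infty}\frac1{2\ell}\F_1\big(A,S;\{|x\cdot n^\perp|<\ell\}\big).
\]
We define $\Phi(R^-,R^+,n)$ as the infimum of the tensions of all such walls.
\end{definition}

The changes of variables $A\mapsto A(R\,\cdot)R$, with $R\in SO(2)$, and $A\mapsto A(-\,\cdot)$ show that
\begin{equation}\label{e.inv}
\Phi(R^-,R^+,Re_1)=\Phi(R^-R,R^+R,e_1),\qquad\Phi(R^-,R^+,n)=\Phi(R^+,R^-,\pm n).
\end{equation}
So it is enough to consider $n=e_1$. We denote by $I_{R^-,R^+}$ the field equal to $R^\pm$ in $\{\pm x_1>0\}$. More generally, a \emph{flat jump} is a field which is a constant rotation on each side of a line.

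\subsection{The Read--Shockley bounds and continuity}

\begin{proposition}\label{p.Phi}
The function $\Phi$ satisfies \eqref{e.RS} and is continuous. Moreover
\begin{equation}\label{e.cont}
|\Phi(R^-,R^+,n)-\Phi(\tilde R^-,\tilde R^+,n)|\le C\theta(|R^--\tilde R^-|)+C\theta(|R^+-\tilde R^+|).
\end{equation}
\end{proposition}

\begin{proof}
Let $n=e_1$ and $s:=|R^--R^+|\le2\sqrt2$. In proving \eqref{e.RS} we may assume $s>0$.

\emph{Step 1: lower bound.} Let $(A,S)$ be a wall with tension less than $m/2$. For small $\eps$ the pairs $(A(\cdot/\eps),\eps S)$ have energy at most $\eps m$ in $(-1,1)^2$, and there the fields converge in measure to $I_{R^-,R^+}$. Some entry $f$ of this field jumps by an amount $s'\in[s/2,s]$. For $t=s'/\pi$ the function $p_t\circ f$ jumps by $2t$, so \eqref{e.log} gives
\[
s\le C\big(L^{-1}+s\,e^{C_0L}\big)m .
\]
For $L:=1+\lfloor|\log s|/(2C_0)\rfloor$, both terms in brackets are at most $C/(1+|\log s|)$. Hence $\theta(s)\le Cm$.

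\emph{Step 2: upper bound.} We define the two components of a potential separately. Fix $k\in\{1,2\}$, let $p$ and $p+q$ be the $k$-th rows of $R^-$ and $R^+$, and put $\omega:=2\pi q_2/\tau$. With $x_1^+:=\max\{x_1,0\}$ and $\zeta:=\min\{|\omega|x_1^+,1\}$, set
\begin{equation}\label{e.wall}
u_k(x):=p\cdot x+q_1x_1^++\frac\tau{2\pi}\arg z(x)\pmod\tau,\qquad z(x):=1-\zeta+\zeta e^{i\omega x_2}.
\end{equation}
Let $Z_k:=\{z=0\}$. If $\omega=0$, then $Z_k$ is empty and $\nabla u_k$ is the $k$-th row of $I_{R^-,R^+}$. If $\omega\neq0$, then $\nabla u_k$ equals this row outside the strip $\{0\le x_1\le1/|\omega|\}$. In the strip we have $|\nabla z|\le3|\omega|$ and
\[
|z|^2=\cos^2\frac{\omega x_2}2+(2\zeta-1)^2\sin^2\frac{\omega x_2}2\ge\max\Big\{\cos^2\frac{\omega x_2}2,(2\zeta-1)^2\Big\}.
\]
So $Z_k$ is a row of points with spacing $2\pi/|\omega|$ on the midline of the strip. In the strip, $|z|\ge c|\omega|\dist(x,Z_k)$ and $|q_2|\le C/\dist(x,Z_k)$. Therefore
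\[
|\nabla u_k-(p+q)|\le\frac C{\dist(x,Z_k)}\qquad\text{in the strip}.
\]
By Remark \ref{r.potential}, $(\nabla u,Z_1\cup Z_2)$ is a wall. We estimate $W(\nabla u)\le|\nabla u-I_{R^-,R^+}|^2$ row by row. Each point of $Z_k$ accounts for an energy at most $C(1+|\log|\omega||)$, and there are $|\omega|/2\pi$ of them per unit length. Since $|\omega|\le Cs$, the tension is at most $C\theta(s)$.

\emph{Step 3: continuity.} Take walls for $(R^-,R,n)$ and $(R,R^+,n)$, and translate the second far in the direction $n$. After adding a constant to one of the potentials, they agree in an intermediate strip where both fields equal $R$. Joining them there gives
\[
\Phi(R^-,R^+,n)\le\Phi(R^-,R,n)+\Phi(R,R^+,n).
\]
With the upper bound this yields \eqref{e.cont}. Joint continuity then follows from \eqref{e.inv}.
\end{proof}

\subsection{From converging sequences to walls}

\begin{lemma}\label{l.glue}
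Let $(A_\eps,S_\eps)$, for a sequence $\eps\to0$, be admissible in open sets containing $Q:=(-1,1)^2$. Assume that $A_\eps\to I_{R^-,R^+}$ in measure in $Q$, and that the measures $\mu_\eps:=\eps^{-1}\F_\eps(A_\eps,S_\eps;\cdot)$ converge weakly$^*$ in $Q$ to $m$ times the length measure on $\{x_1=0\}$. Then $\Phi(R^-,R^+,e_1)\le m$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1/4)$ and $M\ge1$, and let $u$ be a potential of $A_\eps$ in $Q\setminus S_\eps$.

\emph{Step 1: two good sections.} Let $\Sigma_t:=\{t\}\times[-\frac12,\frac12]$. The energy is $o(\eps)$ in a fixed neighbourhood of the segments $\Sigma_t$ with $\sigma\le|t|\le2\sigma$. Consider the points of $S_\eps$ within distance $\lambda\eps$ of these segments. A maximal $2\lambda\eps$-separated set of them has $o(1/\eps)$ elements. Hence $\dist(\Sigma_t,S_\eps)>\lambda\eps$ for all such $t$ outside a set of measure $o(1)$.

By Remark \ref{r.conv} and Fubini's theorem, we can choose $t^\pm$ with $\sigma<\pm t^\pm<2\sigma$ such that $\dist(\Sigma_{t^\pm},S_\eps)>\lambda\eps$, the trace of $u$ on $\Sigma_{t^\pm}$ is absolutely continuous with derivative $A_\eps e_2$, and
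\[
\delta_\eps:=\sum_\pm\int_{\Sigma_{t^\pm}}|A_\eps-R^\pm|^2\,d\Ha^1\to0 .
\]

\emph{Step 2: the wall.} Let $T:=[t^-,t^+]\times[-\frac12,\frac12]$. Repeat the restrictions to $T$ of $A_\eps$, $u$ and $S_\eps$ periodically in $x_2$, and add the horizontal sides of the copies of $T$ to the defect set. Any part of a core which crosses one of these sides lies within distance $\lambda\eps$ of it. So far, then, the energy per period is at most $\eps\mu_\eps(T)+C\eps(\sigma+\eps)$.

Let $h:=M\eps$, and divide the right side of each copy of $T$ into $\lceil1/(M^2\eps)\rceil$ equal intervals $\{t^+\}\times\Lambda$. On each of them write
\[
u(t^+,x_2)=R^+(t^+,x_2)+w(x_2)\pmod{\tau\eps\Z^2},
\]
with $w\in H^1(\Lambda;\R^2)$ and $|w|\le2\tau\eps$ at the lower endpoint. Since $|\Lambda|\le M^2\eps$,
\[
\int_\Lambda|w|^2\le C\eps^2|\Lambda|+2M^4\eps^2\int_\Lambda|w'|^2 .
\]
For $x_1>t^+$ and $x_2\in\Lambda$ define
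\[
u(x):=R^+x+\max\Big\{1-\frac{x_1-t^+}h,0\Big\}\,w(x_2),
\]
and add the segments $[t^+,t^++h]\times\partial\Lambda$ to the defect set. Do the same on the left, with $R^-$.

The resulting field has the potential $u$ outside the defect set. In each period the new cores have area at most $C\eps h/(M^2\eps)=C\eps/M$, and the new elastic energy is at most
\[
\sum_\Lambda\Big(\frac1h\int_\Lambda|w|^2+h\int_\Lambda|w'|^2\Big)\le\frac{C\eps}M+CM^3\eps\,\delta_\eps .
\]
Dilating by $1/\eps$ we obtain a wall. Hence
\[
\Phi(R^-,R^+,e_1)\le\mu_\eps\big([-2\sigma,2\sigma]\times[-\tfrac12,\tfrac12]\big)+C\big(\sigma+\eps+M^{-1}+M^3\delta_\eps\big).
\]
Let $\eps\to0$, and then $\sigma\to0$ and $M\to\infty$.
\end{proof}

\section{$\Gamma$-convergence}\label{s.gamma}

We complete the proof of Theorem \ref{t.main}. By Remark \ref{r.conv}, for sequences of bounded energy we may replace \eqref{e.conv} by convergence in measure.

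\subsection{The $\Gamma$-liminf inequality}
Let $A_\eps\to A$. Passing to a subsequence, we may assume that $F_\eps(A_\eps)$ tends to its lower limit, that this limit is finite, and that the measures $\eps^{-1}\F_\eps(A_\eps,S_{A_\eps};\cdot)$ converge weakly$^*$ in $\Omega$ to a measure $\mu$. By Theorem \ref{t.comp}, $A$ is a micro-rotation.

Up to an $\Ha^1$-null set, $J_A$ is covered by countably many $C^1$ curves. Differentiating $\mu$ with respect to their length measures, we find a function $m\ge0$ with $\int_{J_A}m\,d\Ha^1\le\mu(\Omega)$ and the following property. For $\Ha^1$-a.e.\ $x_0\in J_A$, the measures $r^{-1}\mu(x_0+r\,\cdot)$ converge weakly$^*$, as $r\to0$, to $m(x_0)$ times the length measure on the line $\nu_A(x_0)^\perp$. At the same points $A(x_0+r\,\cdot)$ converges in $L^1_{\rm loc}$ to the flat jump across this line with values $A^\pm(x_0)$.

Fix such a point, and assume $\nu_A(x_0)=e_1$, as we may by a rotation and \eqref{e.inv}. The pairs $(A_\eps(x_0+r\,\cdot),(S_{A_\eps}-x_0)/r)$ are admissible with parameter $\eps/r$. Along a diagonal sequence with $r\to0$ and $\eps/r\to0$ they satisfy the hypotheses of Lemma \ref{l.glue}. Therefore $\Phi(A^-,A^+,\nu_A)\le m$ almost everywhere on $J_A$, and
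\[
F_0(A)\le\mu(\Omega)\le\liminf_{\eps\to0}F_\eps(A_\eps).
\]

\subsection{The $\Gamma$-limsup inequality}
Let $F_0(A)<+\infty$ and $\eta\in(0,1)$. By a diagonal argument it suffices to find $(A_\eps,S_\eps)\in\mathcal C_\eps(\Omega)$ with
\begin{equation}\label{e.goal}
\limsup_{\eps\to0}\frac1\eps\F_\eps(A_\eps,S_\eps;\Omega)\le F_0(A)+C\eta,\qquad\limsup_{\eps\to0}\int_\Omega\min\{|A_\eps-A|,1\}\,dx\le C\eta .
\end{equation}
Take the field $P$, the rectangles $T_i$, the segments $\Gamma_i$ and the set $K$ given by Lemma \ref{l.poly}. We shall use that a connected set $E$ of diameter at least $\eps$ satisfies
\begin{equation}\label{e.tube}
|B_{\lambda\eps}(E)|\le C\eps\,\Ha^1(E).
\end{equation}
Indeed, the discs of radius $\eps/2$ centred at a maximal $\eps$-separated subset of $E$ are disjoint, and each contains a part of $E$ of length at least $\eps/2$.

\emph{Step 1: inserting the walls.} For each $i$ choose a wall for the flat jump of $P$ in $T_i$, with tension $m_i$, in such a way that $\sum_im_i\Ha^1(\Gamma_i)\le F_0(A)+2\eta$.

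Fix $i$. Let $x_i$ be the centre of $T_i$, let $n$ be the normal to $\Gamma_i$, let $2\sigma$ be the width of $T_i$, and put $\xi:=(x-x_i)\cdot n$. Let $u$ and $S$ be the potential and the defect set of the wall. For small $\eps$ and $\pm\xi\ge\sigma/2$ we have
\[
\eps u\big((x-x_i)/\eps\big)=P(x)x+b^\pm_\eps\pmod{\tau\eps\Z^2}\qquad\text{in }T_i,
\]
with constant vectors $|b_\eps^\pm|\le2\tau\eps$. In $T_i\cap\{\pm\xi\ge0\}$ set
\[
u_\eps(x):=\eps u\big((x-x_i)/\eps\big)-\max\{2|\xi|/\sigma-1,0\}\,b_\eps^\pm ,
\]
and let $S^i_\eps:=(x_i+\eps S)\cap T_i$. The correction costs an energy $O(\eps^2)$, and $u_\eps(x)=P(x)x$ on the sides of $T_i$ parallel to $\Gamma_i$.

Outside the rectangles let $u_\eps(x):=P(x)x$. Put $S_\eps:=K\cup\bigcup_iS^i_\eps$, and let $A_\eps:=\nabla u_\eps$ outside $S_\eps$ and $A_\eps:=I$ on $S_\eps$. This pair is admissible by Remark \ref{r.potential}, and $A_\eps\to P$ in measure. Since $K$ contains the sides of $T_i$ orthogonal to $\Gamma_i$,
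\[
\F_\eps(A_\eps,S_\eps;\Omega)\le\eps\sum_im_i\Ha^1(\Gamma_i)+|B_{\lambda\eps}(K)|+o(\eps).
\]
If $K$ has finitely many connected components, then \eqref{e.tube} gives \eqref{e.goal}.

\emph{Step 2: small components near $\partial\Omega$.} In general, infinitely many components of $K$ may accumulate at $\partial\Omega$, and we cannot afford a core for each of them. Only finitely many components meet the rectangles, and the others stay at a positive distance from the rectangles. Let $K_1$ be the union of all but finitely many of these other components, and take $\Psi$ and the discs $D_k$ from Lemma \ref{l.collapse}. By making $\Ha^1(K_1)$ small, we ensure that the discs also stay at a positive distance from the rectangles. Their radii $\rho_k$ have sum at most $10\eta$. Call $D_k$ \emph{large} if $\rho_k\ge\eps$.

Keep $u_\eps$ unchanged in the rectangles. Set $u_\eps(x):=x$ in the large discs, and $u_\eps:=P\Psi$ in the rest of $\Omega$. Define $A_\eps$ from $u_\eps$ as before. Let $S_\eps$ now consist of the sets $S_\eps^i$, the parts in $\Omega$ of the circles bounding the large discs, and those components of $K$ which meet one of these circles or have diameter at least $\eps$. The union $K'$ of the remaining components is relatively closed and disjoint from $S_\eps$. For small $\eps$ it is contained in $K_1$. The map $u_\eps$ is a potential of $A_\eps$ in $\Omega\setminus(S_\eps\cup K')$.

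Near a point $x_0\in K'$, either $A_\eps=I$, or $A_\eps$ is the gradient of $P(\Psi-\Psi(x_0))$. The latter map is Lipschitz near $x_0$, because $\Psi=\Psi(x_0)$ on $K$ there. This proves (H1). If $\gamma=\partial D$ is as in (H2), then $S_\eps\cap D$ is compact and has a polygonal neighbourhood $D'\subset\subset D\setminus K'$. The cycle $\partial D'$ is homologous to $\gamma$ in $\Omega\setminus S_\eps$, and it lies in the domain of the potential. This proves (H2).

By \eqref{e.tube}, the cores which do not come from the walls have area at most $C\eps(\Ha^1(K)+\sum_k\rho_k)\le C\eps\eta$. Since $\nabla\Psi$ is bounded and equals $I$ almost everywhere outside the discs, the new elastic energy is at most $C\sum_{\rho_k<\eps}\rho_k^2\le C\eps\eta$. Finally, the field has been changed only in the discs, whose total area is at most $C\eta^2$. Thus \eqref{e.goal} holds, and Theorem \ref{t.main} is proved.\qed

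\appendix

\section{Polygonal approximation}\label{a.poly}

\begin{lemma}\label{l.poly}
Let $F_0(A)<+\infty$ and $\eta>0$. There are a field $P:\Omega\to SO(2)$ with $\|P-A\|_{L^1(\Omega)}\le\eta$, finitely many disjoint closed rectangles $T_i\subset\Omega$, and a union $K$ of closed segments, locally finite in $\Omega$, such that:
\begin{itemize}
\item[i)] in $T_i$ the field $P$ is a flat jump, with data $(R_i^-,R_i^+,n_i)$, across a midline $\Gamma_i$ of $T_i$, and $\sum_i\Phi(R_i^-,R_i^+,n_i)\Ha^1(\Gamma_i)\le F_0(A)+\eta$;
\item[ii)] $P$ is locally constant outside $K\cup\bigcup_i\Gamma_i$, the set $K$ contains the sides of $T_i$ orthogonal to $\Gamma_i$, and $\Ha^1(K)\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: finitely many values.} Identify $SO(2)$ with the unit circle in $\R^2$. Take a square grid of mesh $h<1$ in this plane, translated uniformly at random. Let $\Pi$ map the part of the circle in each square to one of its points. By the coarea formula, for each component $f$ of $A$ and almost every $y$, the set $\{f>y\}$ has finite perimeter in $\Omega$, and this perimeter is concentrated on $J_A$. Also, almost surely the traces $A^\pm$ avoid the grid lines $\Ha^1$-a.e.\ on $J_A$. So almost surely $\Pi\circ A$ is a micro-rotation with finitely many values, which jumps only on $J_A$ and has traces $\Pi(A^\pm)$.

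Let $s:=|A^+-A^-|$. The traces lie in different squares with probability at most $C\min\{1,s/h\}$. By \eqref{e.cont}, some translation therefore satisfies
\[
F_0(\Pi\circ A)\le F_0(A)+C\int_{J_A}\theta(h)\min\{1,s/h\}\,d\Ha^1 .
\]
The integrand tends to zero with $h$. It is bounded by $\theta(s)$, which is integrable by \eqref{e.RS}. Since $|\Pi\circ A-A|\le Ch$, we may assume from now on that $A$ has finitely many values, so that $\Ha^1(J_A)<+\infty$. In the rest of the proof $C$ may depend on $A$, and $\delta>0$ is small.

\emph{Step 2: flattening.} For $x\in J_A$ let $A_x$ be the flat jump through $x$ with data $(A^-(x),A^+(x),\nu_A(x))$, and let $\Phi(x)$ be the corresponding value of $\Phi$. We have $|\{A\ne A_x\}\cap B_r(x)|=o(r^2)$. By Fubini's theorem and the differentiation theorem, for $\Ha^1$-a.e.\ $x\in J_A$ there are arbitrarily small $r<\delta$ such that both traces of $A$ on $\partial B_r(x)$ agree with $A_x$ outside a set of length $\delta r$, and
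\[
\Ha^1(J_A\cap B_r(x))\ge r,\qquad2r\,\Phi(x)\le\int_{J_A\cap B_r(x)}\Phi\,d\Ha^1+\delta r .
\]
By the Vitali--Besicovitch theorem, finitely many such discs $B_{r_i}(x_i)$, with disjoint closures contained in $\Omega$, cover $J_A$ up to length $\delta$. Note that $\sum_ir_i\le\Ha^1(J_A)$.

Let $A'$ equal $A_{x_i}$ in $B_{r_i}(x_i)$ and $A$ elsewhere. Let $O$ be $\Omega$ minus the closed diameters across which the fields $A_{x_i}$ jump. Then
\[
\|A'-A\|_{L^1}\le C\delta,\qquad\Ha^1(J_{A'}\cap O)\le C\delta,\qquad\sum_i2r_i\Phi(x_i)\le F_0(A)+C\delta .
\]

\emph{Step 3: straightening the remainder.} On each $Q\in\mathcal W(O,h)$ let $P$ be a value which $A'$ takes on the largest part of $Q$. For small $h$ we have $\|P-A'\|_{L^1}\le\delta$, by the Lebesgue density theorem. If two neighbours $Q$ and $Q'$ with $\ell_{Q'}\le\ell_Q$ receive different values, then $A'$ takes each of these values on a part of $3Q$ of area at least $\ell_{Q'}^2/C$. The relative isoperimetric inequality gives $\ell_{Q'}\le C\Ha^1(J_{A'}\cap3Q)$. Summing, we get $\Ha^1(J_P\cap O)\le C\delta$.

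Near an interior point of a diameter each Whitney square lies in a half-disc, so $P=A'$ there. Redefine $P:=I$ on tiny squares centred at the endpoints of the diameters. The jump set of $P$ is then a locally finite union of segments in $\Omega$. Let $\Gamma_i$ be the diameters, slightly shortened so as to avoid the tiny squares. Let $T_i$ be thin rectangles with midlines $\Gamma_i$ in which $P=A'$. Let $K$ consist of the closure in $\Omega$ of $J_P\setminus\bigcup_i\Gamma_i$ and of the short sides of the $T_i$. All the assertions hold with $C\delta$ in place of $\eta$.
\end{proof}

\section{A Lipschitz extension lemma}

The following variant of the classical Lipschitz truncation argument is used only in Step 2 of the $\Gamma$-limsup inequality.

\begin{lemma}\label{l.collapse}
Let $K_1\subset\R^2$ be a countable union of segments with $\Ha^1(K_1)<+\infty$. There are countably many discs $D_k$, each meeting $K_1$, whose radii have sum at most $10\,\Ha^1(K_1)$, and a $4$-Lipschitz map $\Psi:\R^2\to\R^2$ which is constant on every segment of $K_1$ and equals the identity outside $\bigcup_kD_k$.
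\end{lemma}

\begin{proof}
Let $E$ be the set of points $y$ such that $\Ha^1(K_1\cap B_r(y))\le r/2$ for all $r>0$. By the $5r$-covering lemma, $\R^2\setminus E$ is covered by discs $D_k$ as in the statement. In particular $E\neq\emptyset$.

Let $d(x,y)$ be the infimum of $\Ha^1(\gamma\setminus K_1)$ over the polygonal paths $\gamma$ from $x$ to $y$. This is a pseudometric, it is bounded by $|x-y|$, and it vanishes on each segment of $K_1$. A path from $y$ to $x$ has length at least $|x-y|$ inside $B_{|x-y|}(y)$. Hence $2d(x,y)\ge|x-y|$ whenever $y\in E$. It follows that
\[
\Psi_j(x):=\inf_{y\in E}\big(y_j+2d(x,y)\big),\qquad j=1,2,
\]
is finite, is $2$-Lipschitz with respect to $d$, and equals $x_j$ on $E$.
\end{proof}

\end{document}
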